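\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\GMP}{\mathrm{GMP}}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
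\newtheorem{Remark}[Theorem]{Remark}

\title{Periodic GMP Matrices with Infinitely Many Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eichinger and Yuditskii represented finite gap Jacobi matrices by periodic GMP matrices and characterized the latter by a magic formula. We remove the finite gap hypothesis. Allowing infinitely many poles, we prove the magic formula for every essentially closed compact set $E\subset\R$. We then show that the reflectionless Jacobi matrices with spectrum $E$ are parametrized by periodic GMP matrices if and only if all of them have purely absolutely continuous spectrum. Neither the Widom condition nor the Direct Cauchy Theorem is needed, and the parametrization covers isospectral classes without any almost periodic element. The main tool is a theorem on the division of Cauchy integrals by the Ahlfors function.

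\medskip\noindent
\emph{Key words:} reflectionless Jacobi matrices; GMP matrices; magic formula; Ahlfors function; functional models

\noindent
\emph{Mathematics Subject Classification:} 47B36; 30E20; 30C85; 42C05
\end{abstract}

\section{Introduction}

We first collect some background on Jacobi matrices; see \cite{Teschl}. These are the bounded operators on $\ell^2=\ell^2(\Z)$ of the form
\[
Je_n=a_ne_{n-1}+b_ne_n+a_{n+1}e_{n+1},\qquad a_n>0,\quad b_n\in\R.
\]
Our Hilbert spaces are real and are complexified when resolvents are taken. Let $H_n$ be the closed span of $\{e_k\}_{k\ge n}$, let $P$ be the orthogonal projection onto $H_0$, and let $P^\perp=I-P$. The compressions $J_+$, $J_-$ of $J$ to $H_0$, $H_0^\perp$ have the resolvent functions
\[
r_+(z)=\langle (J_+-z)^{-1}e_0,e_0\rangle,\qquad r_-(z)=\langle (J_--z)^{-1}e_{-1},e_{-1}\rangle .
\]
For a function $F$ on $\C_+$ and $x\in\R$ we write $F(x)=F(x+i0)$. The matrix $J$ is \emph{reflectionless} on a set if $1/r_+(x)=a_0^2\overline{r_-(x)}$ almost everywhere on it. Throughout, $E\subset\R$ is a nonempty compact set which is \emph{essentially closed}: every open interval that meets $E$ does so in a set of positive measure. The absolutely continuous spectrum of any self-adjoint operator is essentially closed. We put $\Omega=\overline\C\setminus E$ and
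\[
J(E)=\{J:\ \sigma(J)=E,\ J\text{ is reflectionless on }E\}.
\]
This set is compact under entrywise convergence \cite{PR11}.

If $E$ is the spectrum of a $p$-periodic matrix with discriminant $T_p$, then $J(E)$ is described by the magic formula $T_p(J)=S^p+S^{-p}$ of Damanik, Killip and Simon \cite{DKS}, where $Se_n=e_{n+1}$. For a general finite union of intervals no such polynomial exists. Eichinger \cite{Eich} and Yuditskii \cite{YudKS} replaced it by $\Delta_E=\Psi+1/\Psi$, where $\Psi$ is the Ahlfors function of $\Omega$, and replaced Jacobi matrices by GMP matrices. For a set with $g$ gaps, the torus $J(E)$ is parametrized by periodic GMP matrices \cite[Theorem~1.5]{Eich}, and these are the solutions of $\Delta_E(A)=S^{g+1}+S^{-(g+1)}$ \cite[Theorem~1.6]{Eich}. This led to the finite gap Killip--Simon theorem \cite{YudKS}, to an analogue for CMV matrices \cite{CEV}, and to a proof of Simon's Ces\`aro--Nevai conjecture \cite{ELY}. In all these works the magic formula concerns finitely many gaps.

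For infinitely many gaps, $J(E)$ is more complicated. If $E$ is homogeneous, then by Sodin and Yuditskii \cite{SY} it is homeomorphic to the character group $\Gamma^*$ of $\pi_1(\Omega)$ and consists of almost periodic matrices. Their functional model, which also underlies \cite{Eich}, requires $\Omega$ to be a Widom domain in which the Direct Cauchy Theorem holds. A much weaker requirement is
\begin{equation}\tag{AC}\label{AC}
\text{every $J\in J(E)$ has purely absolutely continuous spectrum.}
\end{equation}
Poltoratski and Remling \cite{PR09} proved \eqref{AC} for all weakly homogeneous sets, that is, whenever
\[
\limsup_{h\downarrow0}h^{-1}|E\cap(x-h,x+h)|>0\qquad\text{for all }x\in E.
\]
Volberg and Yuditskii \cite{VY} found sets that satisfy \eqref{AC} although no element of $J(E)$ is almost periodic. On the other hand, \eqref{AC} can fail even for Widom domains \cite{GY,NVY}.

We show that the magic formula needs no hypothesis on $E$, and that \eqref{AC} is exactly the condition for the periodic parametrization. To state this, recall Pommerenke's formula \cite{Pom} for the Ahlfors function:
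\begin{equation}\label{eq:Psi}
w(z)=\int_E\frac{dx}{x-z},\qquad \Psi=-\tanh\frac w4,\qquad \Delta_E=\Psi+\frac1\Psi .
\end{equation}
We have $0<\Im w<\pi$ in $\C_+$ and $\Im w=\pi$ a.e.\ on $E$. Hence $|\Psi|<1$ in $\Omega$, while $\Psi$ is unimodular and nonreal a.e.\ on $E$. Also $z\Psi(z)\to|E|/4$ at infinity. The finite zeros of $\Psi$ are real and simple. They lie in the bounded gaps of $E$, at most one in each.

The following is the structure from \cite{Eich,YudKS}, with blocks that may be infinite. Let $\bC=(c_1,c_2,\dots)$ be a bounded sequence of distinct real numbers, of length $g\in\{0,1,\dots,\infty\}$. Let $\cI$ consist of the indices of this sequence followed by one last element $*$, which stands for the pole at infinity. Denote the standard basis of $\ell^2(\cI)$ by $\delta_k$ and that of $\ell^2(\Z\times\cI)$ by $e_{n,k}$. The block shift is $\bS e_{n,k}=e_{n+1,k}$. For finite $g$ it is $S^{g+1}$.

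\begin{Definition}
The class $\mathbb A(\bC)$ consists of the symmetric block tridiagonal operators $A$ on $\ell^2(\Z\times\cI)$ with blocks
\[
A_{n,n-1}=\vec p_n\,\delta_*^{\,*},\qquad A_{n,n}=B(\vec p_n,\vec q_n).
\]
Here $(\vec p_n)$ and $(\vec q_n)$ are bounded sequences in $\ell^2(\cI)$, the last entry of each $\vec p_n$ is positive, and $B(\vec p,\vec q\,)$ is the symmetric matrix with
\[
B_{ik}=p_iq_k+c_k\delta_{ik}\quad\text{for }i\ge k,\qquad c_*:=0.
\]
We write $A\in\GMP(\bC)$ if moreover no point of $\bC$ lies in $\sigma(A)$. We call $A$ \emph{periodic} if $A\bS=\bS A$, that is, if $(\vec p_n,\vec q_n)=(\vec p,\vec q\,)$ for all $n$.
\end{Definition}

Unlike \cite{Eich}, we impose no condition on the shape of $(c_k-A)^{-1}$; see Remark~\ref{rem:finite}. For periodic $A$ put
\[
\mathfrak a_k(z)=I-\frac1{c_k-z}\begin{bmatrix}p_k\\q_k\end{bmatrix}\begin{bmatrix}p_k&q_k\end{bmatrix}\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
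\mathfrak a_*(z)=\begin{bmatrix}0&-p_*\\ \frac1{p_*}&\frac{z-p_*q_*}{p_*}\end{bmatrix}.
\]
The transfer matrix and the discriminant are
\[
\mathfrak A=(\mathfrak a_1\mathfrak a_2\cdots)\,\mathfrak a_*,\qquad \Delta^A=\tr\mathfrak A .
\]
The product converges off the closure of $\bC$ because $\vec p,\vec q\in\ell^2(\cI)$, and $\det\mathfrak A=1$. By $\Sac(A)$ we denote the essential support of the absolutely continuous part of $A$, defined up to null sets.

\begin{Theorem}\label{thm:direct}
Let $A\in\GMP(\bC)$ be periodic. There is a unique Jacobi matrix $\cF A$ that is equivalent to $A$ under an orthogonal map taking the closed span of $\{e_{n,k}\}_{n\ge0}$ onto $H_0$ and $e_{-1,*}$ to $e_{-1}$. The spectrum of $A$ is purely absolutely continuous,
\[
\Sac(A)=\{x\in\R:\ \Delta^A(x)\in(-2,2)\},
\]
and $\cF A$ is reflectionless on this set.
\end{Theorem}

Now let $\bC$ be an enumeration of the finite zeros of $\Psi$, and define
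\[
A(E,\bC)=\{A\in\GMP(\bC):\ A\text{ is periodic},\ \sigma(A)=E,\ \Sac(A)=E\}.
\]
The last condition corresponds to the requirement that elements of $J(E)$ be reflectionless on all of $E$. By Theorem~\ref{thm:direct}, $\cF$ maps $A(E,\bC)$ into $J(E)$. Replacing $(p_k,q_k)$ by $(-p_k,-q_k)$, for any set of indices $k\ne*$, only changes the signs of basis vectors and does not affect $\cF A$. We denote the quotient by $A(E,\bC)/\pm$ and give it the topology induced by the $\ell^2$ norm of $(\vec p,\vec q\,)$. Our main result is the following.

\begin{Theorem}\label{thm:param}
The following are equivalent:
\begin{itemize}
\item[(i)] $E$ satisfies \eqref{AC};
\item[(ii)] for every enumeration $\bC$ of the finite zeros of $\Psi$, the map $\cF\colon A(E,\bC)/\pm\to J(E)$ is a homeomorphism;
\item[(iii)] every $J\in J(E)$ equals $\cF A$ for some periodic GMP matrix $A$, with some sequence of poles.
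\end{itemize}
\end{Theorem}

For homogeneous $E$ this gives $A(E,\bC)/\pm\cong\Gamma^*$, the direct extension of \cite[Theorem~1.5]{Eich}. The theorem also applies to every weakly homogeneous set, and it shows that the non almost periodic matrices of \cite{VY} become periodic in GMP coordinates.

For the magic formula we regard $\Delta_E$ as a Borel function on $\R$. It equals $\Delta_E(x+i0)$ where this limit exists and is real, and $0$ on the remaining null set. Then $\Delta_E(A)$ is defined by the spectral theorem, possibly as an unbounded operator.

\begin{Theorem}\label{thm:magic}
Let $E$ be any nonempty essentially closed compact set and $\bC$ an enumeration of the finite zeros of $\Psi$. For $A\in\mathbb A(\bC)$ the following are equivalent:
\begin{itemize}
\item[(i)] $A\in A(E,\bC)$;
\item[(ii)] $\Delta_E(A)=\bS+\bS^{-1}$;
\item[(iii)] $A$ is a periodic GMP matrix and $\Delta^A=\Delta_E$ in $\C_+$;
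\item[(iv)] $A$ is periodic, $\sigma(A)\subset E$ and $p_*=|E|/4$.
\end{itemize}
\end{Theorem}

If the explicit form of the diagonal block is not required, periodic coordinates can be characterized for each matrix separately, again for every $E$.

\begin{Theorem}\label{thm:block}
Let $J\in J(E)$. There exist an orthogonal operator $\bS$ commuting with $J$ and a subspace $K$ such that
\[
\ell^2=\bigoplus_{n\in\Z}\bS^nK,\qquad H_0=\bigoplus_{n\ge0}\bS^nK,
\]
if and only if $J$ has purely absolutely continuous spectrum. In this case they can be chosen so that $J$ is block tridiagonal, with off-diagonal blocks of rank one, and $\Delta_E(J)=\bS+\bS^{-1}$.
\end{Theorem}

As in \cite{Eich,YudKS}, the shift is multiplication by $\Psi$ in a functional model, and the GMP basis comes from reproducing kernels at the zeros of $\Psi$. In the finite gap case these kernels span $K$ by a dimension count. In general their completeness is the main difficulty. It amounts to Cauchy's theorem for quotients $G/\Psi$, in a domain where the Direct Cauchy Theorem may be false. We prove this under \eqref{AC} in Theorem~\ref{thm:division}. When \eqref{AC} fails, we describe the range of $\cF$ only in terms of this completeness (Proposition~\ref{prop:basis}).

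Section~\ref{sec:direct} contains the direct spectral theory and the proof of Theorem~\ref{thm:direct}. In Section~\ref{sec:fm} we set up the functional model, prove the division theorem, and obtain Theorems~\ref{thm:block}, \ref{thm:param} and~\ref{thm:magic}. In each section Jacobi matrices are treated before GMP matrices.

\section{Direct spectral theory of periodic GMP matrices}\label{sec:direct}

We use the following standard facts \cite{Teschl}. For a Jacobi matrix $J$ put
\[
\bu=e_{-1},\qquad \bv=a_0e_0,\qquad G_{f,h}(z)=\langle(J-z)^{-1}f,h\rangle,\quad f,h\in\ell^2.
\]
Then $PJP^\perp=\bv\bu^*$, and the pair $\bu,\bv$ is cyclic. For $z\notin\sigma(J)$ let $\varphi^\pm(z)$ be the Weyl solutions, that is, nonzero solutions of the recurrence $J\varphi=z\varphi$ that are square summable at $\pm\infty$. They are unique up to factors, and
\begin{equation}\label{eq:green}
G_{e_j,e_m}(z)=\gamma(z)\,\varphi^+_j(z)\varphi^-_m(z)\quad\text{for }j\ge m,\qquad\gamma(z)\ne0 .
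\end{equation}
In $\C_+$ we normalize $\varphi_0^\pm=1$. Then $\gamma=G_{e_0,e_0}$ and
\begin{equation}\label{eq:r}
\varphi^+_{-1}=-\frac1{a_0r_+},\qquad\varphi^-_{-1}=-a_0r_-,\qquad -\frac1{\gamma}=-\frac1{r_+}+a_0^2r_-,\qquad G_{e_{-1},e_{-1}}=r_-+a_0^2r_-^2\gamma .
\end{equation}
The functions $\gamma$ and $\varphi_n^\pm$ have finite nonzero boundary values a.e. By \eqref{eq:r}, $J$ is reflectionless on a set exactly when $\varphi^-(x)=\overline{\varphi^+(x)}$ a.e.\ on it.

By \eqref{eq:green}, $P(J-z)^{-1}P^\perp$ has rank one for every $z\notin\sigma(J)$. For real $c\notin\sigma(J)$ its range is spanned by the real vector $\kappa_c=P\varphi^+(c)$. Up to a factor, this is the only nonzero vector with
\begin{equation}\label{eq:kappa}
\kappa_c\in H_0,\qquad (J-c)\kappa_c\in\spn\{\bu,\bv\}.
\end{equation}
We also use Kac's theorem: the singular part of a two-sided Jacobi matrix has multiplicity at most one \cite{SimonKac}.

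\begin{Proposition}\label{prop:shift}
Let $\bS$ be an orthogonal operator on $\ell^2$ that commutes with a Jacobi matrix $J$, satisfies $\bS H_0\subset H_0$, and has neither $1$ nor $-1$ as an eigenvalue. Then $J$ is purely absolutely continuous and reflectionless on $\Sigma=\Sac(J)$. There is an analytic function $\psi$ on $\C\setminus\sigma(J)$, real on $\R\setminus\sigma(J)$, such that $|\psi|\le1$ and
\begin{equation}\label{eq:psi}
G_{\bS f,h}=\psi\,G_{f,h},\qquad f\in H_0,\ h\in H_0^\perp .
\end{equation}
Its boundary values are unimodular and nonreal a.e.\ on $\Sigma$, and real a.e.\ off $\Sigma$. Moreover, $\bS+\bS^{-1}=(2\Re\psi)(J)$.
\end{Proposition}

\begin{proof}
Let $T(z)=P(J-z)^{-1}P^\perp$. Since $P\bS^*P^\perp=0$,
\[
P\bS^*T(z)=P\bS^*(J-z)^{-1}P^\perp=P(J-z)^{-1}\bS^*P^\perp=T(z)\bS^*P^\perp .
\]
So the one-dimensional range of $T(z)$ is invariant under the contraction $P\bS^*$. Thus $P\bS^*T(z)=\psi(z)T(z)$ with $|\psi|\le 1$, which is \eqref{eq:psi}. Since $T$ is analytic and never zero, $\psi$ is analytic.

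Write $J$ as multiplication by $x$ in a direct integral of real spaces. The fibre at $x$ is spanned by $e_{-1}(x)$ and $e_0(x)$, and $\bS$ acts on it by an orthogonal map $\bS(x)$. For spectrally almost every $x$ this map has no eigenvalue $\pm1$, since otherwise $\bS$ would have one. Hence the fibre is a plane and $\bS(x)$ is a rotation by an angle $\theta(x)\notin\pi\Z$. By Kac's theorem $J$ is purely absolutely continuous.

We may therefore take $dx$ on $\Sigma$ as the measure, and identify the fibres with $\C$, with inner product $\Re(\alpha\bar\beta)$. Then $\bS(x)$ is multiplication by $e^{i\theta(x)}$. Iterating \eqref{eq:psi} and taking boundary values, we get for a.e.\ $x\in\Sigma$
\begin{equation}\label{eq:geom}
\Im\big(\psi(x)^nG_{e_j,e_m}(x)\big)=\pi\Re\big(e^{in\theta(x)}e_j(x)\overline{e_m(x)}\big),\qquad n\ge0,\quad j\ge0>m .
\end{equation}
Take $j=0$, $m=-1$, so that $e_j(x)\overline{e_m(x)}\ne0$. Geometric sequences with distinct ratios are linearly independent, hence $\psi(x)=e^{\pm i\theta(x)}$. Reversing the orientation of the fibre where necessary, we have $\psi(x)=e^{i\theta(x)}$. This gives the formula for $\bS+\bS^{-1}$.

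Now \eqref{eq:geom} with $n=0,1$ gives $G_{e_j,e_m}(x)=i\pi e_j(x)\overline{e_m(x)}$ for $j\ge0>m$. By \eqref{eq:green}, $\varphi_n^+(x)$ is proportional to $e_n(x)$ for $n\ge0$, and $\varphi^-_n(x)$ is proportional to $\overline{e_n(x)}$ for $n<0$. All these sequences solve the same recurrence, so
\begin{equation}\label{eq:fibre}
\varphi_n^+(x)=\frac{e_n(x)}{e_0(x)}=\overline{\varphi^-_n(x)},\qquad n\in\Z .
\end{equation}
Thus $J$ is reflectionless on $\Sigma$. Almost everywhere off $\Sigma$, both $G_{e_0,e_{-1}}\ne0$ and $G_{\bS e_0,e_{-1}}$ are real, and so is $\psi$.
\end{proof}

We turn to a periodic $A\in\GMP(\bC)$. Put $\bu=e_{-1,*}$, $\bv=\sum_{k\in\cI}p_ke_{0,k}$, and
\[
\bu_k=\bu+\sum_{j=1}^kq_je_{0,j},\qquad \bv_k=\bv-\sum_{j=1}^kp_je_{0,j},\qquad 0\le k\le g .
\]
The sums converge also for $k=g=\infty$. The definition of $A$ reads
\begin{align}
(A-c_k)e_{0,k}&=p_k\bu_{k-1}+q_k\bv_{k-1}=p_k\bu_k+q_k\bv_k,\qquad k\ne*,\label{eq:col}\\
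A\bS\bu&=p_*\bu_g+p_*q_*\bS\bu+\bS\bv,\qquad \bv_g=p_*\bS\bu .\label{eq:last}
\end{align}

\begin{Lemma}\label{lem:cyclic}
The pair $\bu,\bv$ is cyclic for $A$.
\end{Lemma}

\begin{proof}
Let $\cM$ be the reducing subspace it generates. Since $c_k\notin\sigma(A)$, induction in \eqref{eq:col} gives $e_{0,k}\in\cM$ for all $k\ne*$. By \eqref{eq:last}, also $e_{0,*}=\bS\bu\in\cM$ and $\bS\bv\in\cM$. Hence $\bS\cM\subset\cM$. The isometry $\bS|_\cM$ commutes with $A|_\cM$, whose multiplicity is at most two. It therefore acts by isometries on finite-dimensional fibres and is onto. So $\cM$ contains all $\bS^ne_{0,k}$, $n\in\Z$.
\end{proof}

Let $A_\pm$ be the compressions of $A$ to the blocks $n\ge0$ and $n<0$. Then $A=A_-\oplus A_++\bv\bu^*+\bu\bv^*$. The cyclic subspace of $\bu$ for $A_-$ and that of $\bv$ for $A_+$ have an $A$-invariant sum, which by the lemma is the whole space. Orthonormalizing $A_-^n\bu$ and $A_+^n\bv$ turns $A$ into a Jacobi matrix $J=\cF A$ with $e_{-1}=\bu$ and $a_0e_0=\bv$. It is unique, since the conditions of Theorem~\ref{thm:direct} determine $a_0$ and $r_\pm$. We identify $A$ with $J$. Proposition~\ref{prop:shift} applies to the block shift and provides a function $\psi$.

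\begin{Lemma}\label{lem:disc}
We have $\Delta^A=\psi+1/\psi$ in $\C_+$, and $z\psi(z)\to p_*$ as $z\to\infty$.
\end{Lemma}

\begin{proof}
For $z\in\C_+$ let $y=(A-z)^{-1}\bS^{-1}\bu$. Put $y_k=\langle y,e_{0,k}\rangle$, $X_k=\langle y,\bu_k\rangle$ and $Y_k=\langle y,\bv_k\rangle$. By \eqref{eq:col}, $(z-c_k)y_k=p_kX_k+q_kY_k$. Also $X_{k-1}=X_k-q_ky_k$ and $Y_{k-1}=Y_k+p_ky_k$. These relations and \eqref{eq:last} say that
\[
\begin{bmatrix}-Y_{k-1}\\X_{k-1}\end{bmatrix}=\mathfrak a_k\begin{bmatrix}-Y_k\\X_k\end{bmatrix},\qquad
\begin{bmatrix}-Y_g\\X_g\end{bmatrix}=\mathfrak a_*\begin{bmatrix}-\langle y,\bS\bv\rangle\\ \langle y,\bS\bu\rangle\end{bmatrix}.
\]
By \eqref{eq:psi}, $\langle y,\bS\bv\rangle=\psi Y_0$ and $\langle y,\bS\bu\rangle=G_{\bS^2\bu,\bu}=\psi G_{\bS\bu,\bu}=\psi X_0$. So $\psi\mathfrak A$ fixes the vector $(-Y_0,X_0)^T$. Since $X_0\sim-p_*z^{-2}$, this vector is nonzero off a discrete set. Thus $1/\psi$ is an eigenvalue of $\mathfrak A$, and $\det\mathfrak A=1$ gives the first claim. The second follows from $\Delta^A(z)=z/p_*+O(1)$ and $|\psi|\le1$.
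\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
The matrix $\cF A$ was constructed above. The number $\psi+1/\psi$ lies in $(-2,2)$ if $\psi$ is unimodular and nonreal, and does not if $\psi$ is real. The remaining claims therefore follow from Proposition~\ref{prop:shift} and Lemma~\ref{lem:disc}.
\end{proof}

The same two results give, with the boundary values of $\Delta^A$ on $\Sac(A)$,
\begin{equation}\label{eq:ownmagic}
\Delta^A(A)=\bS+\bS^{-1}.
\end{equation}

\begin{Lemma}\label{lem:inj}
Up to signs, $e_{0,1},e_{0,2},\dots$ are obtained by orthonormalizing $\kappa_{c_1},\kappa_{c_2},\dots$. Consequently, $\cF A$ and $\bC$ determine $A$ up to the changes $(p_k,q_k)\mapsto(-p_k,-q_k)$, $k\ne*$.
\end{Lemma}

\begin{proof}
Let $K_k=\spn\{e_{0,1},\dots,e_{0,k}\}$. By \eqref{eq:col} there is a triangular matrix $M$ on $K_k$, with diagonal $c_1,\dots,c_k$, such that $(A-M)K_k\subset\spn\{\bu,\bv\}$. The eigenvectors of $M$ form a basis of $K_k$, and by \eqref{eq:kappa} they are $\kappa_{c_1},\dots,\kappa_{c_k}$. This proves the first claim. The vector $e_{0,*}$ is the normalized component of $\bv$ orthogonal to all $K_k$. Finally, $p_k=\langle\bv,e_{0,k}\rangle$ and $p_*q_k=\langle Ae_{0,*},e_{0,k}\rangle$ for all $k\in\cI$.
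\end{proof}

\section{Functional models}\label{sec:fm}

\subsection{Definitions}

In a general domain $\Omega$ we work with Cauchy integrals in place of character automorphic Hardy spaces. Write $\cC\mu(z)=\int(x-z)^{-1}d\mu(x)$, and $\cC\eta$ if $d\mu=\eta\,dx$. Let $\omega_z$ be the harmonic measure of $\C_+$ at $z$. We define
\[
\cE=\Big\{G=\cC\eta:\ \eta\in L^1(E)\text{ is real},\ \int_E|G(x)|\,dx<\infty\Big\}.
\]
The next lemma is a form of the classical theorems of Titchmarsh, Ul'yanov and Aleksandrov on Cauchy $A$-integrals; see \cite{CMR}. We include the short proof.

\begin{Lemma}\label{lem:mult}
If $G\in\cE$ and $m$ is bounded and analytic in $\Omega$ and real on $\R\setminus E$, then $mG\in\cE$.
\end{Lemma}

\begin{proof}
Write $G=\cC\eta_+-\cC\eta_-$ with $\eta_\pm\ge0$. In $\C_+$ the functions $\Lambda_\pm=-i\cC\eta_\pm$ have nonnegative real part. Put $M=|\Lambda_+|+|\Lambda_-|$ and $\beta_t=(1+\Lambda_+/t)^{-1}(1+\Lambda_-/t)^{-1}$, $t>0$. Then
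\[
|\beta_t|\le1,\qquad|1-\beta_t|\le M/t,\qquad|G\beta_t|\le2t .
\]
Fix $z\in\C_+$. Kolmogorov's theorem gives $\omega_z(M>s)=o(1/s)$ as $s\to\infty$. Hence
\[
\int|G|\,|\Im\beta_t|\,d\omega_z\le\int\min(M^2/t,\,2t)\,d\omega_z\to0,\qquad t\to\infty .
\]
Apply the Poisson formula to the bounded harmonic function $\Im(mG\beta_t)=\Im(mG)\Re\beta_t+\Re(mG)\Im\beta_t$. On $\R$, the function $\Im(mG)$ is integrable and vanishes off $E$. Letting $t\to\infty$ gives $\Im(mG)(z)=\int\Im(mG)\,d\omega_z$. Since $mG$ vanishes at infinity, $mG=\cC(\pi^{-1}\Im(mG))$.
\end{proof}

\subsection{Functional models for Jacobi matrices}

Let $J\in J(E)$ be purely absolutely continuous. By \eqref{eq:r}, a.e.\ on $E$ we have $\gamma=i\pi\rho$ with $\rho>0$, and $\varphi^+_{-1}$ is nonreal. Put $\hat e_n=\sqrt\rho\,\varphi_n^+$. Then \eqref{eq:green} gives $G_{e_j,e_m}=i\pi\hat e_j\overline{\hat e_m}$ a.e.\ on $E$, for $j\ge m$. So the spectral measure of the pair $e_j,e_m$ is $\Re(\hat e_j\overline{\hat e_m})\,dx$.

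It follows that $e_n\mapsto\hat e_n$ extends to a real-linear isometry $f\mapsto\hat f$ from $\ell^2$ to $L^2(E;\C)$, with inner product $\Re\int\hat f\,\overline{\hat h}\,dx$. It takes $J$ to multiplication by $x$. It is onto, because its range is invariant under real bounded multipliers and $\hat e_{-1}(x),\hat e_0(x)$ span $\C$ over $\R$ a.e. Moreover,
\begin{equation}\label{eq:bv}
G_{f,h}=i\pi\hat f\,\overline{\hat h}\quad\text{a.e.\ on }E,\qquad f\in H_n,\ h\in H_{n+1}^\perp .
\end{equation}
For finitely supported vectors this holds by linearity. It extends to the others because $G_{f,h}=\cC(\Re\hat f\,\overline{\hat h})$, and $L^1$ convergence of densities implies convergence in measure of the boundary values of their Cauchy integrals. In particular, the functions in \eqref{eq:bv} belong to $\cE$.

Define the orthogonal operator $\bS_E$ by $\widehat{\bS_Ef}=\Psi\hat f$. It commutes with $J$, and
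\begin{equation}\label{eq:modelmagic}
\bS_E+\bS_E^{-1}=\Delta_E(J).
\end{equation}

\begin{Lemma}\label{lem:SE}
We have $\bS_EH_n\subset H_{n+1}$ for all $n$, and $\langle\bS_E\bu,\bv\rangle=|E|/4$. If $c$ is a finite zero of $\Psi$, then $\bS_EH_{-1}\perp\kappa_c$.
\end{Lemma}

\begin{proof}
Let $f\in H_n$ and $h\in H_{n+1}^\perp$. By \eqref{eq:bv} and Lemma~\ref{lem:mult},
\begin{equation}\label{eq:PsiG}
G_{\bS_Ef,h}=\cC\big(\pi^{-1}\Im(\Psi G_{f,h})\big)=\Psi\,G_{f,h}.
\end{equation}
The right-hand side is $O(z^{-2})$ at infinity, so $\langle\bS_Ef,h\rangle=0$. This is the first claim. For $f=h=\bu$, the coefficients of $z^{-2}$ give $|E|/4=\langle\bS_E\bu,J\bu\rangle=\langle\bS_E\bu,\bv\rangle$. Finally, \eqref{eq:PsiG} with $n=-1$ and $z=c$ shows that $\bS_Ef\in H_0$ is orthogonal to the range of $P(J-c)^{-1}P^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Necessity follows from Proposition~\ref{prop:shift}, since a bilateral shift has no eigenvalues. Conversely, take $\bS=\bS_E$ and $K=H_0\ominus\bS_EH_0$. For $n\ge0$, Lemma~\ref{lem:SE} gives $\bS_E^nH_0\subset H_n$ and $\bS_E^{-n}H_0\supset H_{-n}$. This yields both orthogonal decompositions. The lemma also gives $\bv\in K$ and $\bS_E\bu\in K$. Since $PJP^\perp=\bv\bu^*$ and $J$ commutes with $\bS_E$, the matrix $J$ has the stated block form. The formula is \eqref{eq:modelmagic}.
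\end{proof}

\subsection{Division by the Ahlfors function}

\begin{Theorem}\label{thm:division}
Assume \eqref{AC}. Let $G\in\cE$ vanish at all finite zeros of $\Psi$, and let $G(z)=O(z^{-3})$ at infinity. Then
\[
\int_E\Im\frac{G(x)}{\Psi(x)}\,dx=0 .
\]
\end{Theorem}

The obstacle is that $1/\Psi$ is large at points near $E$ from which $E$ has small harmonic measure. We use \eqref{AC} to cut these points off, and we absorb the resulting loss of harmonicity in a subharmonic correction. This is in the spirit of Wolff's proof of the corona theorem \cite[Chapter~VIII]{Garnett} and of the treatment of Denjoy domains by Garnett and Jones \cite{GJ}. The cutoff is an almost analytic extension in the sense of Dyn'kin \cite{Dyn}.

Put $D_\delta=\{x\in\R:0<\dist(x,E)<\delta\}$. Condition \eqref{AC} enters only through the next lemma. Its proof borrows from \cite{PR09} the idea of changing the argument of a Herglotz function on $E$.

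\begin{Lemma}\label{lem:peak}
Assume \eqref{AC}. For every $L>0$ there are $\delta>0$ and a real $\eta\in L^\infty(E)$ such that $|\eta|\le1$ and $\cC\eta\ge L$ on $D_\delta$.
\end{Lemma}

\begin{proof}
Suppose this fails for some $L$, and fix $0<\delta<1$. By weak-$*$ compactness there are $x_1,\dots,x_n\in D_\delta$ such that the compact convex set $\{(\cC\eta(x_i))_{i=1}^n:|\eta|\le1\}$ misses $[L,\infty)^n$. Separating these sets, we find a probability measure $\nu$ with masses $\nu_i$ at $x_i$ such that $\int\cC\eta\,d\nu<L$ whenever $|\eta|\le 1$. Hence $\phi=\cC\nu$ satisfies $\int_E|\phi|\,dx\le L$.

Let
\[
V=\tfrac12\,\cC(\mathbf 1_E\sgn\phi),\qquad F_s=\phi\,e^{sV},\quad0<s\le1 .
\]
The argument $\arg\phi+s\Im V$ of $F_s$ is bounded and harmonic in $\C_+$. Its boundary values are $0$ or $\pi$ off $E$, and $s\pi/2$ or $\pi-s\pi/2$ on $E$. So $F_s$ is a Herglotz function. As $F_s\sim-1/z$, we have $F_s=\cC\mu_s$ for a probability measure $\mu_s$ on $E\cup\{x_1,\dots,x_n\}$. Its mass at $x_i$ is $\nu_ie^{sV(x_i)}$, and its density on $E$ is $\pi^{-1}\sin(s\pi/2)|F_s|$. In particular $\int_E|F_1|\,dx\le\pi$.

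For $s<1$ the measure $\mu_s$ has no singular part on $E$. Indeed, for $1<r<1/s$ the function $|e^{sV}|^r$ is majorized by the positive harmonic function $\Re e^{rsV}/\cos(rs\pi/2)$, and $\phi$ is bounded near $E$. So $F_s(\cdot+iy)$ stays bounded in $L^r$ near $E$ as $y\downarrow0$. Since $|F_s|=|\phi|^{1-s}|F_1|^s$, H\"older's inequality now gives
\[
1=\mu_s(E)+\mu_s(D_\delta)\le\sin(s\pi/2)\,(L/\pi)^{1-s}+\mu_1(D_\delta)^s .
\]
Choose $s$, depending only on $L$, so that the first term is at most $1/2$. Then $\mu_1(D_\delta)\ge\varepsilon:=2^{-1/s}$. Writing $\mu^\delta=\mu_1$, we have obtained probability measures on $E\cup D_\delta$ with
\[
\Re\cC\mu^\delta=0\ \text{ a.e.\ on }E,\qquad\frac1\pi\int_E|\cC\mu^\delta|\,dx\le1-\varepsilon .
\]

Take $R$ with $E\cup D_1\subset(-R,R)$. The exponential representation of Herglotz functions gives $\cC\mu^\delta=(R-z)^{-1}\exp\cC\xi^\delta$, where $0\le\xi^\delta\le\mathbf 1_{[-R,R]}$ and $\xi^\delta=1/2$ on $E$. Along a sequence $\delta\to0$, $\mu^\delta$ converges weakly to a probability measure $\mu$ on $E$, and $\xi^\delta$ converges weakly in $L^2$ to some $\xi$. Then $\cC\mu=(R-z)^{-1}\exp\cC\xi$ and $\xi=1/2$ on $E$, so $\Re\cC\mu=0$ a.e.\ on $E$. The Hilbert transform is bounded on $L^2$, hence $\log|\cC\mu^\delta|\to\log|\cC\mu|$ weakly in $L^2(E)$. The convex functional $f\mapsto\int_Ee^f$ is weakly lower semicontinuous. Therefore
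\[
\mu_{\rm ac}(\R)=\frac1\pi\int_E|\cC\mu|\,dx\le1-\varepsilon,
\]
and $\mu$ has a singular part.

It remains to realize $\mu$ as a spectral measure. Write $-1/\cC\mu=z-b_0+\cC\lambda$. The finite measure $\lambda$ has compact support and positive density a.e.\ on $E$. Put $\lambda_-=\frac12\lambda|_E$ and $\lambda_+=\lambda-\lambda_-$. Let $J$ be the Jacobi matrix with $a_0^2r_-=\cC\lambda_-$ and $-1/r_+=z-b_0+\cC\lambda_+$. Almost everywhere on $E$, these two functions have equal imaginary parts and a purely imaginary sum. So $J$ is reflectionless on $E$. By \eqref{eq:r}, $G_{e_0,e_0}=\cC\mu$, and $G_{e_{-1},e_{-1}}$ is analytic off $E$. As $\mu$ has support $E$, we get $\sigma(J)=E$. Thus $J\in J(E)$ has singular spectrum, contrary to \eqref{AC}.
\end{proof}

Next we construct the correction. In the rest of this subsection, $\lesssim$ means an inequality up to an absolute constant, and $\nabla^2$ is the Laplacian.

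\begin{Lemma}\label{lem:sub}
Let $G$ and $U$ be analytic in $\C_+$, with $|\Im U|\le\pi$. Let $N_U$ be the Euclidean norm of the vector $X=\Im(G,\,G\cos U,\,G\sin U)$. Then $N_U$ is subharmonic and
\begin{equation}\label{eq:Nsize}
|G|\,|\Im U|\le N_U\lesssim|G| .
\end{equation}
At every point where $G\,\Im U\ne0$,
\begin{equation}\label{eq:Nlap}
|\Im U|^4\Big(\frac{|G'|^2}{|G|}+|G|\,|U'|^2\Big)\lesssim\nabla^2N_U .
\end{equation}
\end{Lemma}

\begin{proof}
The norm of a harmonic vector is subharmonic. Adding a real constant to $U$ rotates $X$, so we may assume $U=i\tau$ at the point considered. Write $G=\alpha+i\beta$, $c=\cosh\tau$, $s=\sinh\tau$ there, and let $Z=(G,G\cos U,G\sin U)$. At this point
\[
X=(\beta,\ c\beta,\ s\alpha),\qquad Z'=(G',\ cG'-isGU',\ isG'+cGU') .
\]
Thus $|X|^2=2\beta^2+s^2|G|^2$, which gives \eqref{eq:Nsize}.

The partial derivatives of $X$ are $\Im Z'$ and $\Re Z'$. Where $X\ne0$ we therefore have
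\[
\nabla^2|X|=\frac{|\nabla X|^2-|\nabla|X||^2}{|X|}=\frac{d^2}{|X|},\qquad d=\dist(Z',\C X).
\]
The real vectors $n_1=(c,-1,0)$ and $n_2=(s\alpha,0,-\beta)$ are orthogonal to $X$, so $|Z'\cdot n_i|\le d\,|n_i|$. Here $|n_1|\lesssim1$, $|n_2|\lesssim|G|$, and
\[
Z'\cdot n_1=isGU',\qquad Z'\cdot n_2=s\overline GG'-c\beta GU' .
\]
The first identity gives $|sGU'|\lesssim d$. The second, multiplied by $s/|G|$, then gives $s^2|G'|\lesssim d$. So $\tau^4(|G'|^2+|GU'|^2)\lesssim d^2$, and \eqref{eq:Nlap} follows from $|X|\lesssim|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:division}]
We may assume $G\not\equiv0$. The function $F=G/\Psi$ is analytic in $\Omega$, real on $\R\setminus E$, and $O(z^{-2})$ at infinity. Fix a smooth real function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Extend it by
\[
\chi(x+iy)=\sum_{k=0}^6\chi^{(k)}(x)\frac{(iy)^k}{k!}.
\]
For $|y|\le1$ we have $|\chi|\lesssim1$, $|\bar\partial\chi|\lesssim|y|^6$ and $|\partial\bar\partial\chi|\lesssim|y|^5$.

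Let $L\ge4$. By Lemma~\ref{lem:peak} there is $U=\cC\eta$, with $|\eta|\le\mathbf 1_E$, such that $U\ge3L$ on some $D_\delta$. In $\C_+$ put
\[
t=\Im w,\qquad\tau=|\Im U|,\qquad Q=\Im\big(F\,\chi(U/L)\big),\qquad N=N_w+N_U .
\]
Then $\tau\le t<\pi$ and $t(z)=\pi\omega_z(E)$.

\emph{Step 1: subharmonicity.} We have $|\tanh(x+iy)|\ge\tan y$ for $0\le y\le\pi/4$. So \eqref{eq:Psi} gives $|\Psi|\ge t/4$. Also $|\Psi'|=|1-\Psi^2||w'|/4\le|w'|/2$. Hence
\begin{equation}\label{eq:F}
|F|\lesssim\frac{|G|}t,\qquad|F'|\lesssim\frac{|G'|}t+\frac{|G||w'|}{t^2}.
\end{equation}
Since
\[
\partial\bar\partial\big(F\chi(U/L)\big)=L^{-1}F'\,\overline{U'}\,(\bar\partial\chi)(U/L)+L^{-2}F\,|U'|^2\,(\partial\bar\partial\chi)(U/L),
\]
we obtain from \eqref{eq:F} and $\tau\le t$, away from the zeros of $G$,
\[
|\nabla^2Q|\lesssim\frac{\tau^4}L\big(|G'||U'|+|G||w'||U'|+|G||U'|^2\big)
\lesssim\frac{\tau^4}L\Big(\frac{|G'|^2}{|G|}+|G||w'|^2+|G||U'|^2\Big).
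\]
By Lemma~\ref{lem:sub} there is an absolute constant $C_0$ such that $|\nabla^2Q|\le C_0L^{-1}\nabla^2N$ on the open set where $G\tau\ne0$. On the complement of this set, the continuous function $\nabla^2Q$ vanishes a.e., while $\nabla^2N$ is a nonnegative measure. Thus both functions
\[
\Phi_\pm=\pm Q+C_0L^{-1}N
\]
are subharmonic in $\C_+$.

\emph{Step 2: a harmonic majorant.} Let $z\in\C_+$ and $\dist(z,E)<\delta/10$. Then $\omega_z(E\cup D_\delta)\ge3/4$. If $\omega_z(E)\ge1/4$, then $|Q|\lesssim|G|\lesssim N_w$ at $z$, by \eqref{eq:F} and \eqref{eq:Nsize}.

Otherwise $\omega_z(D_\delta)\ge1/2$. The function $(1+e^{(U-2L)/2})^{-1}$ has modulus at most $1$ in $\C_+$, since the exponential has positive real part. Its modulus is at most $e^{-L/2}$ on $D_\delta$. By the two-constants theorem, its modulus at $z$ is at most $e^{-L/4}<1/2$. Hence $\Re U(z)\ge2L$ and $Q(z)=0$.

On the rest of $\C_+$ the function $F$ is bounded. So $|Q|\lesssim N+C_L$ in $\C_+$, for a finite constant $C_L$. Lemma~\ref{lem:mult}, applied to the sines and cosines of $w$ and $U$, shows that the vectors defining $N_w$ and $N_U$ are Poisson integrals of their boundary values. Therefore $N(z)\lesssim\int_E|G|\,d\omega_z$. It follows that $\Phi_\pm\le\Pi$, where $\Pi$ is a constant plus the Poisson integral of an integrable function.

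\emph{Step 3: passage to the boundary.} Apply the Poisson inequality to the nonpositive subharmonic functions $\Phi_\pm-\Pi$ in the half-plane $\Im z>\epsilon$, and let $\epsilon\downarrow0$ using Fatou's lemma. This gives $\Phi_\pm(z)\le\int\Phi_\pm\,d\omega_z$. On $\R\setminus E$ both $Q$ and $N$ vanish. Hence
\[
\pm Q(iy)\le\Phi_\pm(iy)\le\frac1\pi\int_E\frac y{x^2+y^2}\big(\pm Q(x)+C_0L^{-1}N(x)\big)\,dx .
\]
Multiply by $y$ and let $y\to\infty$. Since $yQ(iy)\to0$, we get
\begin{equation}\label{eq:final}
\Big|\int_E\Im\big(F\,\chi(U/L)\big)\,dx\Big|\lesssim\frac1L\int_E|G|\,dx .
\end{equation}
Although $U$ depends on $L$, we always have $\|U\|_{L^2(E)}\le2\pi|E|^{1/2}$. So $\chi(U/L)\to1$ boundedly in measure on $E$ as $L\to\infty$. Since $|F|=|G|$ is integrable on $E$, the theorem follows from \eqref{eq:final}.
\end{proof}

\subsection{Functional models for periodic GMP matrices}

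From now on $\bC$ is an enumeration of the finite zeros of $\Psi$.

\begin{Proposition}\label{prop:basis}
A matrix $J\in J(E)$ belongs to $\cF(A(E,\bC))$ if and only if it is purely absolutely continuous and
\begin{equation}\label{eq:complete}
\{f\in H_0:\ f\perp\kappa_{c_k}\text{ for all }k\ne*\}=\bS_EH_{-1}.
\end{equation}
\end{Proposition}

\begin{proof}
We prove sufficiency here. Necessity is not used below and is shown in Remark~\ref{rem:nec}.

The vectors $\kappa_{c_k}$ are linearly independent. Indeed, apply $\prod_{j\ne k}(J-c_j)$ to a finite linear relation among them and look at the entries with large index. This shows that the coefficient of $\kappa_{c_k}$ is zero. Let $f_1,f_2,\dots$ be their orthonormalization, and let $f_*=\bS_E\bu$. By \eqref{eq:complete}, $\{f_k\}_{k\in\cI}$ is an orthonormal basis of $K=H_0\ominus\bS_EH_0$. By the proof of Theorem~\ref{thm:block}, the vectors $\bS_E^nf_k$ form an orthonormal basis of $\ell^2$, and $\bv\in K$. Write $\bv=\sum_{k\in\cI}p_kf_k$. Lemma~\ref{lem:SE} gives $p_*=|E|/4>0$.

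Let $A$ be the matrix of $J$ in this basis. It is block tridiagonal with constant blocks, and $PJP^\perp=\bv\bu^*$ gives $A_{n,n-1}=\vec p\,\delta_*^{\,*}$. To find the diagonal block, put $P_k=P-\sum_{j=1}^kf_jf_j^*$ and $\bv_k=P_k\bv$. We construct real numbers $q_k$ inductively such that, with $\bu_k=\bu+\sum_{j=1}^kq_jf_j$,
\begin{equation}\label{eq:ind}
(J-c_k)f_k=p_k\bu_{k-1}+q_k\bv_{k-1},\qquad P_kJP_k^\perp=\bv_k\bu_k^* .
\end{equation}
The second identity holds for $k=0$. Assume it for $k-1$. Then the range of $JP_{k-1}-P_{k-1}J$ lies in $\spn\{\bu_{k-1},\bv_{k-1}\}$. The vector $f_k$ is a multiple of $P_{k-1}\kappa_{c_k}$, and $P_{k-1}(J-c_k)\kappa_{c_k}$ is a multiple of $\bv_{k-1}$ by \eqref{eq:kappa}. Hence $(J-c_k)f_k=\alpha\bu_{k-1}+q_k\bv_{k-1}$ for some $\alpha,q_k\in\R$. Applying $P_{k-1}^\perp$ gives $\alpha=\langle f_k,\bv_{k-1}\rangle=p_k$. Then
\[
P_kJP_k^\perp=P_kJP_{k-1}^\perp+P_kJf_kf_k^*=\bv_k\bu_{k-1}^*+q_k\bv_kf_k^*=\bv_k\bu_k^*,
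\]
which completes the induction.

By \eqref{eq:ind}, $\langle Jf_k,f_i\rangle=p_iq_k+c_k\delta_{ik}$ for $k\ne*$ and $i\ge k$. Define $q_*$ by $p_*q_*=\langle Jf_*,f_*\rangle$. Then $p_*q_k=\langle Jf_*,f_k\rangle$ for all $k$, so $\vec q\in\ell^2(\cI)$. Thus $A\in\mathbb A(\bC)$ is periodic. It is equivalent to $J$, so $\sigma(A)=\Sac(A)=E$. Therefore $A\in A(E,\bC)$, and $\cF A=J$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:direct}. Assume (i). The map in (ii) is injective by Lemma~\ref{lem:inj}. To see that it is onto, let $J\in J(E)$. We verify \eqref{eq:complete}.

The inclusion $\supset$ is in Lemma~\ref{lem:SE}. Conversely, let $f\in H_0$ be orthogonal to all $\kappa_{c_k}$, and let $m\le-2$. The function $G=G_{f,e_m}$ belongs to $\cE$. It is $O(z^{-3})$, because $f$ is orthogonal to $e_m$ and $Je_m$. It vanishes at each $c_k$, because $P(J-c_k)^{-1}e_m$ is a multiple of $\kappa_{c_k}$. By \eqref{eq:bv} and Theorem~\ref{thm:division},
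\[
\langle\bS_E^{-1}f,e_m\rangle=\Re\int_E\frac{\hat f\,\overline{\hat e_m}}\Psi\,dx=\frac1\pi\int_E\Im\frac G\Psi\,dx=0 .
\]
Hence $f\in\bS_EH_{-1}$, and Proposition~\ref{prop:basis} shows that the map is a bijection.

Since $J(E)$ is compact, it remains to prove that the inverse is continuous. Consider an entrywise convergent sequence in $J(E)$. The matrices and their resolvents at each $c_k$ converge strongly. With suitable signs, each $f_k$, $k\ne*$, therefore converges in norm, and each $p_k$ converges. As $p_*=|E|/4$ and $\|\vec p\,\|=a_0$, the vectors $\vec p$ converge in norm. Then so does $f_*=p_*^{-1}(\bv-\sum_{k\ne*}p_kf_k)$. Finally, \eqref{eq:last} gives
\[
p_*q_k=\langle Jf_*,f_k\rangle,\qquad p_*^2\|\vec q\,\|^2=\|Jf_*\|^2-p_*^2-a_0^2 .
\]
So the entries and the norms of $\vec q$ converge, and $\vec q$ converges in norm.
\end{proof}

\subsection{The magic formula}

Condition \eqref{AC} is not assumed here. We need the extremal property of $\Psi$ in the following form. Let $\psi$ be analytic in $\Omega$ and real on $\R\setminus E$, with $|\psi|\le1$ and $\psi(\infty)=0$. Then
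\begin{equation}\label{eq:extremal}
\lim_{z\to\infty}z\psi(z)\le|E|/4,\quad\text{with equality only for }\psi=\Psi .
\end{equation}
Indeed, the imaginary part of $-4\operatorname{artanh}\psi$ is bounded by $\pi$ in modulus and vanishes on $\R\setminus E$. So this function equals $\cC\eta$ with $|\eta|\le\mathbf 1_E$, and the limit is $\frac14\int\eta\,dx$.

\begin{proof}[Proof of Theorem~\ref{thm:magic}]
For a periodic GMP matrix, let $\psi$ be the function from Lemma~\ref{lem:disc}.

(i)$\Rightarrow$(iv). Lemma~\ref{lem:disc} and \eqref{eq:extremal} give $p_*\le|E|/4$. The matrix $J=\cF A$ lies in $J(E)$ and is purely absolutely continuous, so $\bS_E$ is defined. By Lemmas~\ref{lem:SE} and~\ref{lem:inj}, the unit vector $\bS_E\bu$ is orthogonal to all $e_{0,k}$, $k\ne*$. Hence
\[
|E|/4=\langle\bS_E\bu,\bv\rangle=p_*\langle\bS_E\bu,e_{0,*}\rangle\le p_* .
\]

(iv)$\Rightarrow$(iii). Since $\sigma(A)\subset E$, we have $A\in\GMP(\bC)$, and $\psi$ is analytic in $\Omega$. Lemma~\ref{lem:disc} and \eqref{eq:extremal} give $\psi=\Psi$, so $\Delta^A=\Delta_E$.

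(iii)$\Rightarrow$(i), (ii). By Theorem~\ref{thm:direct}, $A$ is purely absolutely continuous with $\Sac(A)=E$. As $E$ is essentially closed, $\sigma(A)=E$. This is (i), and (ii) is \eqref{eq:ownmagic}.

(ii)$\Rightarrow$(iii). Periodicity follows from Na\u{\i}man's argument, as in \cite{DKS,Eich}. Since $A$ commutes with $\bS+\bS^{-1}$, the operator $D=A\bS-\bS A$ satisfies $D=\bS^{-1}D\bS^{-1}$. So its blocks obey $D_{i,j}=D_{i+n,j-n}$ for all $n$. As $D$ is banded, $D=0$.

On $\R\setminus E$ the Borel function $\Delta_E$ takes values in $\{0\}\cup(\R\setminus[-2,2])$. The spectral projection of $\bS+\bS^{-1}$ for this set is zero. Hence $\sigma(A)\subset E$, and $A\in\GMP(\bC)$. Now \eqref{eq:ownmagic} gives $\Delta^A(A)=\Delta_E(A)$. Thus $\psi+1/\psi=\Psi+1/\Psi$ a.e.\ on $\Sac(A)$, a set of positive measure. Both sides are quotients of bounded analytic functions in $\C_+$, so they agree in $\C_+$.
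\end{proof}

\begin{Remark}\label{rem:nec}
For $A\in A(E,\bC)$ we have shown that $\psi=\Psi$. By \eqref{eq:fibre}, the direct integral in the proof of Proposition~\ref{prop:shift} becomes the model $f\mapsto\hat f$ once the fibres are rotated so that $e_0(x)>0$. Hence the block shift is $\bS_E$. By Lemma~\ref{lem:inj}, both sides of \eqref{eq:complete} then equal $\R e_{0,*}\oplus\bS H_0$. With Theorem~\ref{thm:direct}, this proves the necessity in Proposition~\ref{prop:basis}.
\end{Remark}

\begin{Remark}\label{rem:finite}
For a finite gap set, our $A(E,\bC)$ is the isospectral torus of \cite{Eich}. Elements of that torus satisfy $\Delta^A=\Delta_E$, as shown there, and so lie in $A(E,\bC)$. Conversely, $\Delta^A=\Delta_E$ implies $-\operatorname{Res}_{c_k}\Delta^A>0$ for all $k$. By \cite[Theorem~1.9]{Eich}, this is equivalent to the condition on the resolvents in the original definition of GMP matrices. Theorems~\ref{thm:param} and~\ref{thm:magic} therefore contain the finite gap parametrization and magic formula.
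\end{Remark}

\end{document}
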